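# The Quantum Limit of Electric Field Sensing with an Electron Shuttle

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how precisely a static electric field can be inferred from the tunneling events of a quantum electron shuttle. We bound the Fisher information of the complete transport record in closed form, for every coupling, initial state and feedback protocol. At high quality factor the bound on the information rate is $4/[\pi^2\kappa(2n_B+1+1/C)]$, where $\kappa$ is the mechanical damping, $n_B$ the bath occupation and $C$ a tunneling cooperativity. We then prove that this bound is sharp and that the autonomous shuttle reaches it. For a wide gap between the leads, the tunneling events converge to a stroboscopic position measurement, which evades its own back action at the onset of shuttling. At large cooperativity the mean waiting time alone is an optimal statistic. It exceeds the information estimated from independent waiting times by a factor that grows in proportion to the quality factor.

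## I. Introduction

In an electron shuttle, a movable island is charged at one lead, accelerated by the bias field and discharged at the other [1]. The quantum version of this device passes from stochastic tunneling to self-sustained oscillation through a noisy crossover [2,3]. Its waiting times have been studied for single-electron sources, whose semiclassical performance is best just above the onset of oscillation [4]. In a related electromechanical clock, correlations between ticks improve the timekeeping [5].

Mayorgas, López-García, Haque and Cerrillo recently proposed the shuttle as an electric field sensor [6]. For one set of device parameters they computed two quantities numerically. The first is the Fisher information $F_1$ of one waiting time, divided by the mean waiting time. The second is the quantum Fisher information rate of Ref. [7]. Both peak in the crossover, and a gap remains between them. Neither is the information contained in the transport record. The first treats waiting times as independent, whereas correlations can change the Fisher information in either direction [8]. The second assumes access to all environments, including the phonon bath. The best sensitivity of a shuttle, and the way to reach it, therefore remained undetermined.

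Several general tools address unobserved environments. Optimizing over purifications gives precision bounds under noise [9,10], recently extended to the tracking of stochastic signals [11]. Dissipation limits force sensing with an oscillator [12,13], and Latune *et al.* showed that squeezed probes with repeated measurement and resetting approach this limit [12]. For partially monitored sensors there are numerical methods [14], efficient methods for Gaussian systems [15], and matching upper and lower bounds for a near-critical parametric resonator [16]. These results do not settle the shuttle problem. The shuttle is not Gaussian, and the same random events both switch the force and read out the motion.

Here we solve the problem at high quality factor. We first adapt the purification method through a displacement that depends on the transport record, and obtain an explicit bound valid at all parameters. We then solve the quantum dynamics in the limit of a wide gap. In this limit the device performs by itself the stroboscopic measurement introduced by Braginsky, Vorontsov and Khalili [17,18]. The resulting lower bound matches the upper bound, including its constant and its dependence on temperature and measurement strength. All results are analytical.

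## II. Model

Let $n=c^\dagger c$ be the island charge, and let $X=a+a^\dagger$ and $P=i(a^\dagger-a)$ be the oscillator quadratures. The ratio of the zero-point length $x_0=\sqrt{\hbar/2m\nu}$ to the tunneling length is $\eta=x_0/\lambda$. Under Coulomb blockade and at high bias, the master equation is [3,6]

$$
\begin{aligned}
\dot\rho={}&-i[\nu a^\dagger a-\chi nX,\rho]+\kappa(n_B+1)\mathcal D[a]\rho+\kappa n_B\mathcal D[a^\dagger]\rho\\
&+\Gamma_+\mathcal D[c\,e^{\eta X}]\rho+\Gamma_-\mathcal D[c^\dagger e^{-\eta X}]\rho ,
\end{aligned}\tag{1}
$$

with $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The field $E$ enters through $\hbar\chi=ex_0E$, and all other parameters are taken as known. The computations of Ref. [6] use $\Gamma_+=\Gamma_-$ and $n_B=0$. We write $\theta=2n_B+1$ and $g=\kappa/2\nu$, and we set $\nu=1$ in formulas where it does not appear.

The *record* consists of the initial charge and all tunneling times $t_1<t_2<\cdots$. It determines $n(t)$ and the sign $s=2n-1$. We denote by $s_k$ the sign just before event $k$. Given the record, the unnormalized oscillator state obeys

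$$
\dot\varrho=\mathcal L_\Phi\varrho-\tfrac12\Gamma_s\{e^{2\eta sX},\varrho\}\quad\text{between events},\qquad
\varrho\to\Gamma_s\,e^{\eta sX}\varrho\,e^{\eta sX}\quad\text{at an event}.\tag{2}
$$

Here $\mathcal L_\Phi$ generates the damped oscillator with the drive term $\frac12[\Phi a^\dagger-\Phi^*a,\varrho]$, and $\Phi=2i\chi n$. Under $\mathcal L_\Phi$ alone, $z=\langle X+iP\rangle$ satisfies $\dot z=-(i+g)z+\Phi$. The probability density of the record is $\operatorname{tr}\varrho$. Its Fisher information $F$ about $\chi$ bounds that of the current, the noise and all waiting-time statistics.

Both halves of our argument use one identity. Let $\beta(t)$ be a continuous, piecewise differentiable complex path that may depend on the record before $t$, and put $U=e^{(\beta a^\dagger-\beta^*a)/2}$. Since $U^\dagger aU=a+\beta/2$, the state $U^\dagger\varrho U$ obeys Eq. (2) with

$$
\Gamma_s\to\Gamma_s\,e^{2\eta s\operatorname{Re}\beta},\qquad \Phi\to\Phi-\dot\beta-(i+g)\beta .\tag{3}
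$$

The trace is unchanged, and hence so is the law of the record.

## III. Results

*Upper bound.* Consider a run of duration at most $T$, in which the mean number of tunneling events is at most $N$. The initial state is arbitrary but independent of the unknown parameter. Feedback is allowed: the rates $\Gamma_\pm$ and an additional known force may depend on time and on the earlier record.

Equation (3) lets us divide a small change of $\chi$ between two effects. One is a change of the tunneling rates, which is masked by shot noise. The other is a residual force, which is masked by the bath. Appendix A shows that every such division gives a bound,

$$
F\le\left\langle\frac1{\kappa\theta}\int_0^T|f|^2dt+4\eta^2\sum_k[\operatorname{Re}\beta(t_k)]^2\right\rangle,\qquad f=2in-\dot\beta-(i+g)\beta,\tag{4}
$$

for any causal path with $\beta(0)=0$. The choice $\beta=0$ gives a dissipation bound of the standard type [10–12], namely $F/T\le2/\kappa\theta$ at half filling. A better choice, constructed in Appendix A, gives for every $y\in[0,1]$

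$$
F\le\frac{4T}{\pi^2\kappa\theta}\,y^2+4\eta^2N\left[\frac{4(1-y)}{\pi\kappa}+\frac3\nu\right]^2 .\tag{5}
$$

We define the cooperativity and the limiting rate by

$$
C=\frac{16\eta^2N}{\kappa T},\qquad R_{\rm lim}=\frac{4}{\pi^2\kappa}\,\frac1{\theta+1/C}.\tag{6}
$$

Taking $y=\theta C/(1+\theta C)$ in Eq. (5) yields

$$
\frac FT\le R_{\rm lim}\left(1+\frac{3\pi\kappa}{2\nu}\right)+\frac{36\eta^2}{\nu^2}\frac NT .\tag{7}
$$

These inequalities involve no approximation beyond Eq. (1), and they depend on $\chi$ and $\Gamma_\pm$ only through $N$. They thus cap any enhancement in the crossover, however slow or bistable the dynamics becomes. If the initial state depends on $\chi$, as the stationary state does, its ordinary quantum Fisher information is added to the bound on $F$. This constant does not affect the long-time rate.

*Wide-gap limit.* To find a matching lower bound, consider a periodic solution of

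$$
\dot z_*=-(i+g)z_*+2in(t),\qquad x_*=\operatorname{Re}z_*,\tag{8}
$$

whose charge flips at times $0=\bar t_0<\bar t_1<\cdots$, twice per period. We call it a *switching orbit* if each arc with sign $s$ ends when $sx_*$ first reaches a level $l_s$, and does so with speed $v_s=s\dot x_*>0$. For a large scale $\Lambda$, we set

$$
\chi=\Lambda+h,\qquad \Gamma_s=2\eta\Lambda\,e^{-2\eta\Lambda l_s},\tag{9}
$$

where $h$ is the unknown signal. The oscillator starts in its thermal state displaced by $\Lambda z_*(0)$, and no control is applied afterwards. The limit $\Lambda\to\infty$ widens the gap at a fixed ratio of field to gap. The quantities $\eta$, $\kappa$ and $\theta$ stay fixed, so quantum fluctuations and back action are fully retained.

From the observed $n(t)$ we compute the noiseless trajectory $z_{\rm cl}$ with coupling $\Lambda$ and initial value $\Lambda z_*(0)$. We then form the integrated rates, familiar from the time rescaling of point processes [19],

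$$
G_k=\int_{t_{k-1}}^{t_k}\Gamma_{s_k}e^{2\eta s_k\operatorname{Re}z_{\rm cl}(t)}dt,\qquad Y_k=\frac{\ln G_k}{2\eta},\tag{10}
$$

with $t_0=0$. Appendix B proves that, for fixed $N$ and $h$, the law of $(Y_1,\dots,Y_N)$ converges in total variation to that of the commuting observables

$$
Y_k=q_k-s_k\big[h\,\xi(\bar t_k)+X_B(\bar t_k)\big]-\sum_{j<k}A_{kj}\,p_j ,\tag{11}
$$

where

$$
A_{kj}=s_ks_j\,e^{-g(\bar t_k-\bar t_j)}\sin(\bar t_k-\bar t_j),\qquad \xi(t)=x_*(t)-\operatorname{Re}\big[z_*(0)e^{-(i+g)t}\big].\tag{12}
$$

The quadrature $X_B$ is that of the undriven thermal oscillator. It is Gaussian, with symmetrized covariance $\theta e^{-g|t|}\cos t$. The pairs $(q_k,p_k)$, with $[q_k,p_k]=2i$, are independent pointers. Each has the real wave function $\varphi$ given by

$$
\varphi(q)^2=2\eta\exp\big(2\eta q-e^{2\eta q}\big),\qquad \operatorname{Var}q=\frac{\pi^2}{24\eta^2},\qquad\langle p^2\rangle=4\eta^2 .\tag{13}
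$$

Each tunneling event is thus a position measurement with a Gumbel-distributed error $q_k$ and a momentum kick $p_k$.

*Mean waiting time.* For every $\tau\in(0,\pi)$ there is a centered switching orbit with $\bar t_k=k\tau$ (Appendix C). With $\Delta=\cosh g\tau+\cos\tau$, its levels and speeds are

$$
l_\pm=l\pm\frac1{1+g^2},\qquad l=\frac{\sinh g\tau-g\sin\tau}{(1+g^2)\Delta},\qquad v_\pm=v=\frac{\sin\tau}{\Delta}.\tag{14}
$$

Since $dl/d\tau=\sinh g\tau\,\sin\tau/\Delta^2>0$, the field needed for a given gap is smallest as $\tau\to\pi$. We call this point the onset of shuttling.

The simplest estimator of $h$ is linear in the sample mean $2t_N/N$ of the waiting times. In the limiting law it is unbiased. For large $N$ its variance is asymptotic to $1/[N\tau R(\tau)]$, where

$$
R(\tau)=\frac{l^2}{\tau}\left[\frac{\pi^2}{24\eta^2}+\frac{\theta\sinh g\tau}{\Delta}+\frac{\eta^2\sin^2\tau}{\Delta^2}\right]^{-1}.\tag{15}
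$$

This holds at any damping and temperature. The three noise terms are readout imprecision, bath noise and quantum back action.

Back action vanishes at onset. The events are then half a period apart, so a momentum kick does not alter any position measured later. The same events switch the force, which therefore displaces exactly the measured quadrature. With one electron per period we have $C=16\eta^2\nu/\pi\kappa$, and for $\kappa\ll\nu$ Eq. (15) gives

$$
R(\pi)=\frac{4}{\pi^2\kappa}\,\frac{1+o(1)}{\theta+\pi^2/6C}.\tag{16}
$$

The mean waiting time therefore attains $R_{\rm lim}$ when $\theta C\gg1$, and at least the fraction $6/\pi^2$ of it at any cooperativity.

*Sharpness.* The remaining loss is removed by using $\sum_kG_k$ instead of the mean waiting time. To state the result, consider runs stopped at the $N$th event or at $T=N\pi/\nu$, whichever comes first. This allows one electron per period. Let $\mathcal R$ be the supremum of $F/T$ over $N$, $\chi$, $\Gamma_\pm$, initial states and feedback protocols. Appendix D proves that

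$$
\boxed{\;\mathcal R=\frac{4}{\pi^2\kappa}\,\frac{1+o(1)}{2n_B+1+\pi\kappa/(16\eta^2\nu)}\;}
\qquad\text{as }\ \frac\kappa\nu\to0,\quad\frac{\theta\eta^2\kappa}{\nu}\to0 .\tag{17}
$$

No feedback is needed to reach this value. If also $\eta\to0$, it is reached with equal rates $\Gamma_+=\Gamma_-$. The limit is uniform in the cooperativity. At fixed $\eta$ and $\theta$ it reduces to $4/\pi^2\kappa\theta$, and Eq. (5) with $y=1$ shows that raising the current by any fixed factor does not improve this leading term.

As an example, take the values $\kappa=0.05\nu$, $\eta=1/2$ and $n_B=0$ of Ref. [6]. Equation (5) with $y=1$, and Eq. (15) at onset, give

$$
7.6\,\nu^{-1}\le\mathcal R\le11.0\,\nu^{-1}.\tag{18}
$$

The upper value also bounds the long-time rate in the stationary crossover studied there, whenever the current is at most one electron per period.

*Independent waiting times.* We can now assess the figure of merit $F_1/\langle w\rangle$ of Ref. [6], where $w$ is the time between successive loading events. For the limiting distribution of $w$ on the centered orbit, Appendix C gives

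$$
\frac{F_1}{\langle w\rangle}\le\frac{8\eta^2}{\nu^2\tau}.\tag{19}
$$

At onset and with the values above, this is below $0.64\,\nu^{-1}$. The sample mean of the same waiting times yields more than eleven times as much. At high quality factor and $\theta C\gg1$, the ratio is asymptotically at least $\nu/(2\pi\theta\eta^2\kappa)$. The reason is that a late event lengthens one waiting time and shortens the next. This jitter broadens the single-time distribution but cancels in the sum. The Cramér–Rao bound built from independent waiting times therefore does not limit a continuously running shuttle.

## IV. Comparison to trapped ions

Equation (17) allows the two platforms to be compared at their respective optima. Using $\hbar\chi=ex_0E$, the best field uncertainty of the shuttle is asymptotically

$$
(\delta E)^2\,T=\frac{\pi^2\hbar m\nu\kappa}{2e^2}\left(\theta+\frac1C\right).\tag{20}
$$

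At high temperature $T_B$ and $\theta C\gg1$, this becomes $\pi^2m\kappa k_BT_B/e^2$.

Consider an ion of mass $m_i$, frequency $\nu_i$, damping $\kappa_i$ and thermal factor $\theta_i$, driven by a resonant field of amplitude $E$. The limit of Ref. [12] is $(\delta E)^2T=2\hbar m_i\nu_i\kappa_i\theta_i/e^2$. The ratio of the optimal Fisher informations is therefore

$$
\frac{F(E)}{F_i(E)}=\frac4{\pi^2}\,\frac{m_i\nu_i\kappa_i\theta_i}{m\nu\kappa\,(\theta+1/C)} .\tag{21}
$$

The factor $4/\pi^2$ is the squared amplitude of the fundamental of a square wave that alternates between 0 and 1. It is the cost of converting a static field into a resonant force by switching the charge. Apart from this factor, a shuttle at large cooperativity matches the optimal squeezed-state protocol for an oscillator with the same mass, frequency and bath. Once Eq. (20) is reached, further tuning or processing of the record gives no gain at leading order. What remains is to reduce the product $m\nu\kappa\theta$.

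## V. Conclusions

We have found the sensitivity limit of an electron shuttle read out through its tunneling times. Equation (5) bounds the information at all parameters, and Eq. (17) gives its optimal value at high quality factor. The optimum is reached autonomously near the onset of shuttling, and at large cooperativity it requires only the mean waiting time.

The two parts of the result differ in scope. The upper bound applies to every run, including stationary operation. Attainability is proved for runs launched on the shuttling orbit, with the wide-gap limit taken before the long-run limit. We have not estimated the convergence rate in the gap, and we do not claim that the stationary mixture of tunneling and shuttling reaches the bound. Energy-resolved detection of the electrons, or direct access to the phonons, lies outside the measurements considered. Finite timing resolution and drift of the mechanical frequency are the natural next effects to include.

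## Appendix A: Upper bound on the Fisher information

Write the coupling as $\chi+h$ and apply Eq. (3) with the path $h\beta(t)$. The parameter $h$ then appears in two places. The drive gains the term $hf$, and the active tunneling operator $L_0=\sqrt{\Gamma_s}\,e^{\eta sX}$ becomes $e^{\eta hs\operatorname{Re}\beta}L_0$.

We absorb the drive into the bath operators $L_1=\sqrt{\kappa(n_B+1)}\,a$ and $L_2=\sqrt{\kappa n_B}\,a^\dagger$. Let $K$ be the no-jump generator, so that Eq. (2) reads $\dot\varrho=K\varrho+\varrho K^\dagger+\sum_{j=1,2}L_j\varrho L_j^\dagger$. The replacements

$$
L_j\to L_j+hu_j,\qquad K\to K-\sum_{j=1,2}\Big(hu_jL_j^\dagger+\tfrac12h^2|u_j|^2\Big)
$$

add exactly $h\sum_j[u_j^*L_j-u_jL_j^\dagger,\varrho]$ to this equation. This is the required drive if

$$
u_1=-\frac{\sqrt{n_B+1}}{2\theta\sqrt\kappa}\,f,\qquad u_2=\frac{\sqrt{n_B}}{2\theta\sqrt\kappa}\,f^*,\qquad\text{so that}\quad|u_1|^2+|u_2|^2=\frac{|f|^2}{4\kappa\theta}.\tag{A1}
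$$

Let a prime denote $\partial_h$ at $h=0$. Including the tunneling term $-\frac12L_0^\dagger L_0$ of $K$, we have

$$
K+K^\dagger=-\sum_{j=0}^2L_j^\dagger L_j,\qquad K'=-\sum_{j=0}^2L_j^\dagger L_j' .\tag{A2}
$$

Purify the initial state, and let $\psi(\omega)$ be the unnormalized vector for a history $\omega$ of electron and phonon jumps. Sums over $\omega$ include integrals over jump times. The density of a record is the sum of $\|\psi(\omega)\|^2$ over the compatible histories. The Cauchy–Schwarz inequality, applied to each record, gives $F\le4\sum_\omega\|\psi'(\omega)\|^2$, as in Refs. [9,10,16].

Between jumps $\dot\psi'=K\psi'+K'\psi$, and at a jump $\psi'\to L_j\psi'+L_j'\psi$. By Eq. (A2),

$$
\frac d{dt}\sum_\omega\|\psi'\|^2=\sum_\omega\Big[2\operatorname{Re}\langle\psi'|K\psi'+K'\psi\rangle+\sum_j\|L_j\psi'+L_j'\psi\|^2\Big]=\sum_{\omega,j}\|L_j'\psi\|^2 .\tag{A3}
$$

The terms $j=1,2$ give the mean of Eq. (A1). The term $j=0$ gives the mean of $\eta^2(\operatorname{Re}\beta)^2$ times the tunneling rate. Integration from $\psi'=0$ proves Eq. (4). Feedback only makes $K$ and $L_0$ depend on the record, which does not affect Eq. (A2). For an initial state that depends on $h$, an optimal purification adds its quantum Fisher information through $4\|\psi'(0)\|^2$.

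We now choose the path. Put $n=0$ at negative times and define

$$
\beta_0(t)=2i\int_0^\infty e^{-(i+g)u}\,n(t-u)\,du,\qquad
\beta_1(t)=2i\int_0^{2\pi}b(u)\,e^{-iu}\,n(t-u)\,du,
$$

with $b(u)=(e^{g(2\pi-u)}-1)/(e^{2\pi g}-1)$.

The first path has $f_0=0$. Summing the positive lobes of $e^{-gu}\sin u$, which outweigh the negative ones, gives

$$
|\operatorname{Re}\beta_0|\le\frac{2}{(1+g^2)(1-e^{-\pi g})}\le\frac4{\pi\kappa}+2 .\tag{A4}
$$

For the second path, $b(0)=1$, $b(2\pi)=0$, and $db/du+gb=-g/(e^{2\pi g}-1)$. Hence

$$
f_1=\frac{2ig}{e^{2\pi g}-1}\int_0^{2\pi}e^{-iu}\,n(t-u)\,du,\qquad|f_1|\le\frac2\pi .\tag{A5}
$$

Here we used $0\le n\le1$: the projection of the integral on any direction is at most the area of one lobe of a cosine, which is 2. Convexity gives $0\le b(u)\le1-u/2\pi$, and so

$$
|\operatorname{Re}\beta_1|\le2\int_0^\pi\Big(1-\frac u{2\pi}\Big)\sin u\,du=3 .
$$

The path $\beta=y\beta_1+(1-y)\beta_0$ therefore has $|f|\le2y/\pi$ and $|\operatorname{Re}\beta|\le4(1-y)/\pi\kappa+3$, for every record. Substitution in Eq. (4) proves Eq. (5).

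## Appendix B: Wide-gap limit of the record

*Tunneling times.* Each $G_k$ increases from 0 to $\infty$ with $t_k$. The map from the first $N$ times to $(Y_1,\dots,Y_N)\in\mathbb R^N$ is thus a bijection. Fix the $Y_k$. We claim that $\Lambda(t_k-\bar t_k)$ converges to the solution $\sigma_k$ of

$$
\tilde Y_k:=Y_k+\frac{\ln v_{s_k}}{2\eta}=v_{s_k}\sigma_k+2\sum_{j<k}A_{kj}\sigma_j .\tag{B1}
$$

Assume this for $j<k$. On the $k$th arc, continued slightly past its ends, linearity gives uniformly

$$
\operatorname{Re}z_{\rm cl}(t)=\Lambda x_*(t)+2\sum_{j<k}s_j\sigma_j\,e^{-g(t-\bar t_j)}\sin(t-\bar t_j)+o(1).
$$

The function $s_kx_*$ stays below $l_{s_k}$ before $\bar t_k$ and crosses it with positive slope. Laplace's method at the endpoint shows that the integral in Eq. (10), taken up to $\bar t_k+\sigma/\Lambda$, tends to

$$
v_{s_k}^{-1}\exp\Big[2\eta\Big(v_{s_k}\sigma+2\sum_{j<k}A_{kj}\sigma_j\Big)\Big].
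$$

The integral and its limit both increase with $\sigma$, so Eq. (B1) follows.

*One event.* Apply Eq. (3) with $\beta=z_{\rm cl}$. The initial state becomes thermal, the drive becomes $2ihn$, and the bare rate becomes $\gamma(t)=\Gamma_se^{2\eta s\operatorname{Re}z_{\rm cl}(t)}$. Fix $Y_1,\dots,Y_{k-1}$ and put

$$
V=e^{2\eta sX},\qquad G(t)=\int_{t_{k-1}}^t\gamma\,dt',\qquad M(t)=e^{-G(t)V/2},\qquad\mathcal L=\mathcal L_{2ihn}.
$$

By the first step, $G(t)\to0$ for $t<\bar t_k$ and $G(t)\to\infty$ for $t>\bar t_k$.

Let $\varrho$ be the state after event $k-1$, taken for now to have finite support in the Fock basis. Write $\varrho_f(t)=e^{(t-t_{k-1})\mathcal L}\varrho$. The trial state $M\varrho_fM$ satisfies the no-event equation up to the source

$$
\mathcal E(t)=M(\mathcal L\varrho_f)M-\mathcal L(M\varrho_fM).\tag{B2}
$$

We have $[a,M]=-[a^\dagger,M]=M^{(1)}$, where superscripts count derivatives with respect to $X$. Thus $\mathcal E$ is a finite sum of terms $M^{(i)}O_1\varrho_fO_2M^{(j)}$, with $1\le i+j\le2$ and with $O_1,O_2$ at most linear in $a,a^\dagger$. The operators $O_1\varrho_fO_2$ are continuous in $t$ in trace norm.

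As a function of $sX$, $M$ is a translate of $\exp(-e^{2\eta sX}/2)$ by $\ln G/2\eta$. Its first two derivatives are bounded uniformly in $G$. They tend strongly to zero both as $G\to0$ and as $G\to\infty$. Hence $\|\mathcal E(t)\|_1$ is bounded and tends to zero for $t\ne\bar t_k$. By dominated convergence,

$$
\int_{t_{k-1}}^{\bar t_k+1}\|\mathcal E(t)\|_1\,dt\to0 .\tag{B3}
$$

The map from a state at time $t'$ to the operator-valued density of the next event is positive, and its total probability is at most one. It therefore contracts the trace norm of Hermitian operators, integrated over the event time. By Duhamel's formula, the true and trial event densities up to $\bar t_k+1$ differ in this norm by at most the integral in Eq. (B3).

In the variable $Y=\ln G(t)/2\eta$, the trial density is exactly

$$
\gamma\,V^{1/2}M\varrho_fMV^{1/2}\,dt=\varphi(Y+sX)\,\varrho_f\big(t(Y)\big)\,\varphi(Y+sX)\,dY .
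$$

Since $t(Y)\to\bar t_k$, the true density converges, in integrated trace norm on bounded sets of $Y$, to

$$
\varphi(Y+sX)\,\big[e^{(\bar t_k-\bar t_{k-1})\mathcal L}\varrho\big]\,\varphi(Y+sX).\tag{B4}
$$

This limit has total probability one, so the convergence holds on the whole line. Contractivity extends it to every state $\varrho$. Induction on $k$, with dominated convergence in the earlier outcomes, gives convergence of the joint law in total variation.

*Linear form.* The instrument in Eq. (B4) is a von Neumann measurement. A pointer in the state $\varphi$ is coupled so that $q\to q-sX$ and $P\to P+sp$, and is then read. A kick at $\bar t_j$ shifts $X(t)$ by $s_jp_je^{-g(t-\bar t_j)}\sin(t-\bar t_j)$, and the drive shifts it by $h\xi(t)$. This gives Eq. (11).

The variable $e^{2\eta q}$ is a unit exponential, which gives $\operatorname{Var}q$ in Eq. (13). Also $\langle p^2\rangle=4\int(d\varphi/dq)^2dq=4\eta^2$, and this equals the Fisher information of the density $\varphi^2$ about its location. Because $\varphi$ is real, $\langle p\rangle$ and the symmetrized covariance of $q$ and $p$ vanish.

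## Appendix C: Timing statistics on the centered orbit

Solving Eq. (8) with equal half-periods gives

$$
z_*(\bar t_k)=\frac{1+ig}{1+g^2}\left[1+s_k\tanh\frac{(g+i)\tau}2\right],\qquad\tanh\frac{(g+i)\tau}2=\frac{\sinh g\tau+i\sin\tau}\Delta .
$$

Taking the real part, and using $\dot x_*=-\operatorname{Re}[(i+g)z_*]$, yields Eq. (14).

On each arc the velocity is a damped sinusoid whose zeros are $\pi$ apart. It has opposite signs at the two ends, so on an arc shorter than $2\pi$ it changes sign exactly once. The island first recedes from the next switching level and then approaches it monotonically. This verifies the first-passage condition.

Put $r=e^{-g\tau}$, so that $A_{kj}=(-r)^{k-j}\sin[(k-j)\tau]$ and $1+2r\cos\tau+r^2=2r\Delta$. Since $s_k\xi(\bar t_k)-l_{s_k}$ decays exponentially, Eq. (11) gives $N^{-1}\partial_h\langle\sum_kY_k\rangle\to-l$. It also gives

$$
\begin{aligned}
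\frac1N\operatorname{Var}\sum_{k\le N}Y_k\;\to\;&\frac{\pi^2}{24\eta^2}+\theta\sum_{j\in\mathbb Z}(-r)^{|j|}\cos j\tau+4\eta^2\Big[\sum_{j\ge1}(-r)^j\sin j\tau\Big]^2\\
=\;&\frac{\pi^2}{24\eta^2}+\frac{\theta\sinh g\tau}\Delta+\frac{\eta^2\sin^2\tau}{\Delta^2}.
\end{aligned}\tag{C1}
$$

To pass to the tunneling times, note that the convolution in Eq. (B1) has the generating function

$$
v-\frac{2r\zeta\sin\tau}{1+2r\zeta\cos\tau+r^2\zeta^2}=v\,\frac{(1-\zeta)(1-r^2\zeta)}{1+2r\zeta\cos\tau+r^2\zeta^2}.
$$

The interval deviations $d_k=v(\sigma_k-\sigma_{k-1})$ therefore obey the stable recursion

$$
d_k-r^2d_{k-1}=\tilde Y_k+2r\cos\tau\,\tilde Y_{k-1}+r^2\tilde Y_{k-2},\tag{C2}
$$

with all variables zero for $k\le0$. Summation gives $v\sigma_N=(\Delta/\sinh g\tau)\sum_{k\le N}\tilde Y_k$, up to a remainder whose variance and response to $h$ are bounded in $N$. Thus $\sigma_N$ and $\sum_kY_k$ have the same asymptotic signal-to-noise ratio. Since $h$ enters as a pure shift, this proves Eq. (15).

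A single waiting time has the rescaled deviation $d_{k-1}+d_k$. By Eqs. (11) and (C2), this is $q_k$ plus a variable independent of $q_k$. Adding independent noise cannot raise the Fisher information about a location, which is therefore at most $4\eta^2$. For large $k$ the shift per unit $h$ is $-2l\Delta/\sinh g\tau$, whose modulus is at most 2. Hence $F_1\le16\eta^2$, and division by the period $2\tau$ gives Eq. (19).

## Appendix D: Attainability of the bound

*From the limit to the shuttle.* Take a switching orbit with period below $2\pi$, and let $N$ be even. With probability tending to one, the $N$ events occur before $T=N\pi$.

Let $H$ be the $L^2$ distance between square roots of probability densities. Integrating the Fisher metric shows that the records at couplings $\Lambda$ and $\Lambda+h$ satisfy $H\le\frac12|h|\sqrt{\mathcal RT}$. By Appendix B, the limiting laws satisfy the same inequality. For a statistic $Z$ with mean $Z_0$ at $h=0$, the Cauchy–Schwarz inequality gives

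$$
|\langle Z\rangle_h-Z_0|\le H\Big[\langle(Z-Z_0)^2\rangle_h^{1/2}+\langle(Z-Z_0)^2\rangle_0^{1/2}\Big].
$$

Letting $h\to0$, we obtain

$$
\mathcal R\ge\frac{(\partial_h\langle Z\rangle)^2}{N\pi\operatorname{Var}Z},\tag{D1}
$$

with moments evaluated in Eq. (11). No convergence of derivatives or moments at finite $\Lambda$ is required. Taking $Z=\sum_kY_k$, then $N\to\infty$, then $\tau\to\pi$, gives $\mathcal R\ge R(\pi)$.

*An orbit with equal rates.* By Eq. (9), $\Gamma_+=\Gamma_-$ requires $l_+=l_-=l$. We construct such an orbit for small $g$. Define

$$
W(u)=1+i(g+u),\qquad\phi(u)=\arg W(u),\qquad\Psi(u)=\ln|W(u)|-g\phi(u),
$$

so that $d\Psi/du=u/[1+(g+u)^2]$. Put $u_\pm=v_\pm/l$, $\delta=2/[(1+g^2)l]$ and $\hat u_\pm=u_\pm/(1\mp\delta)$. The empty arc, of duration $\tau_-$, and the charged arc, of duration $\tau_+$, close up if

$$
W(u_-)=-e^{-(i+g)\tau_-}W(u_+),\qquad(1-\delta)W(\hat u_+)=-e^{-(i+g)\tau_+}(1+\delta)W(\hat u_-).
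$$

Taking phases and moduli, it suffices that

$$
\begin{aligned}
\tau_-&=\pi+\phi(u_+)-\phi(u_-),&\Psi(u_+)-\Psi(u_-)&=\pi g,\\
\tau_+&=\pi+\phi(\hat u_-)-\phi(\hat u_+),\qquad&\ln\frac{1+\delta}{1-\delta}+\Psi(\hat u_-)-\Psi(\hat u_+)&=\pi g .
\end{aligned}\tag{D2}
$$

Choose $u_-=\sqrt g$. The first modulus equation has a solution $u_+=O(\sqrt g)$. For $0\le\delta\le2\pi g$, the left side of the second is $2\delta-\pi g+O(g^2)$. By continuity it has a root $\delta=\pi g+O(g^2)$. Consequently

$$
l=\frac{2}{\pi g}[1+O(g)],\qquad\tau_\pm=\pi+O(\sqrt g),\qquad0<2\pi-\tau_+-\tau_-=O(g^{3/2}).\tag{D3}
$$

The first-passage argument of Appendix C applies to both arcs.

For $k>j$, the interval $\bar t_k-\bar t_j$ exceeds $2(k-j)$. It differs from $(k-j)\pi$ by $O(\sqrt g)\,[1+g(k-j)]$. Therefore

$$
|A_{kj}|=O\big(\sqrt g\,e^{-g(k-j)}\big),\qquad\sum_je^{-g|\bar t_k-\bar t_j|}\le\frac{2+o(1)}{\pi g}.\tag{D4}
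$$

The variance of $\sum_kY_k$ per event is then at most $\pi^2/24\eta^2+[2+o(1)]\theta/\pi g+O(\eta^2/g)$. The response per event tends to $-l$. Equation (D1) gives, with equal rates,

$$
\mathcal R\ge\frac4{\pi^2\kappa}\,\frac{1-o(1)}{\theta+\pi^2/6C+O(\eta^2)} .\tag{D5}
$$

*The statistic $\sum_kG_k$.* Stay on this orbit and suppose that $\epsilon=4\eta^2\theta\to0$. For one pointer,

$$
\langle e^{i(\kappa_1q+\kappa_2p)}\rangle=\int\varphi(q-\kappa_2)\varphi(q+\kappa_2)\,e^{i\kappa_1q}dq=\Gamma_E\Big(1+\frac{i\kappa_1}{2\eta}\Big)(\cosh2\eta\kappa_2)^{-1-i\kappa_1/2\eta},
$$

where $\kappa_1,\kappa_2$ are real variables and $\Gamma_E$ is Euler's gamma function. The characteristic function of $\sum_k\alpha_kY_k$ is a product of such factors and a Gaussian.

Take nonnegative integers $\alpha_k$ with sum at most two. By Eq. (D4), the product continues analytically along the imaginary axis past $-2i\eta$. The corresponding exponential moment therefore exists and equals this continuation [20]. At $h=0$,

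$$
\ln\Big\langle\prod_kG_k^{\alpha_k}\Big\rangle=\frac\epsilon2\sum_{k,k'}\alpha_k\alpha_{k'}B_{kk'}+\sum_j\Big[\ln\alpha_j!+(1+\alpha_j)\,S\Big(\sum_{k>j}\alpha_kA_{kj}\Big)\Big],\tag{D6}
$$

where $S(u)=-\ln\cos(4\eta^2u)$ and $B_{kk'}=s_ks_{k'}e^{-g|\bar t_k-\bar t_{k'}|}\cos(\bar t_k-\bar t_{k'})$.

We have $S(u)=O(\eta^4u^2)$ and $S(u+u')-S(u)-S(u')=O(\eta^4|uu'|)$. Equations (D4) and (D6) then give $\langle G_k\rangle=1+O(\epsilon)$ and

$$
\ln\frac{\langle G_kG_{k'}\rangle}{\langle G_k\rangle\langle G_{k'}\rangle}=\delta_{kk'}\ln2+\epsilon B_{kk'}+O\big(\eta^4e^{-g|k-k'|}\big).
$$

Sum over $k$ and $k'$, using Eq. (D4) and $\eta^4=o(\epsilon)$. For $Z=\sum_kG_k$ this gives

$$
\frac{\operatorname{Var}Z}N\le[1+o(1)]\Big(1+\frac{2\epsilon}{\pi g}\Big)=[1+o(1)](1+\theta C).
$$

Moreover $\partial_h\langle G_k\rangle=-2\eta s_k\xi(\bar t_k)\langle G_k\rangle$, so the response per event has modulus $2\eta l[1+o(1)]$ at large $N$. Equations (D1) and (D3) yield

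$$
\mathcal R\ge[1-o(1)]\,\frac{4\eta^2l^2}{\pi(1+\theta C)}=[1-o(1)]\,R_{\rm lim}.\tag{D7}
$$

*Proof of Eq. (17).* Set $N/T=\nu/\pi$ in Eq. (7). Its last term, divided by $R_{\rm lim}$, is $(3\pi\kappa/4\nu)^2+9\pi\theta\eta^2\kappa/\nu$, which tends to zero. Hence $\limsup\mathcal R/R_{\rm lim}\le1$.

For the converse, every sequence of parameters has a subsequence on which $\theta\eta^2$ either tends to zero or stays bounded away from zero. In the first case Eq. (D7) applies, with equal rates. In the second case $\theta C\to\infty$, and Eq. (16) gives $R(\pi)/R_{\rm lim}\to1$. If also $\eta\to0$, Eq. (D5) gives the same conclusion with equal rates. Thus $\liminf\mathcal R/R_{\rm lim}\ge1$, which completes the proof.
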